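\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=2pt}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Tot}{\mathrm{T}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Mod}{\mathcal{P}}
\newcommand{\Mfd}{\mathcal{M}}
\newcommand{\Cinfty}{C^\infty}
\newcommand{\Sec}{\Gamma^\infty}
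\newcommand{\ConSec}{\mathsf{C}\Gamma^\infty}
\newcommand{\ConCinfty}{\mathsf{C}C^\infty}
\newcommand{\ConVect}{\mathsf{CVect}}
\newcommand{\ConProj}{\mathsf{C}_{\mathrm{str}}\mathsf{Proj}}

\title{A Short Proof of the Constraint Serre-Swan Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the constraint Serre-Swan theorem of Dippell and Kern, which states that constraint vector bundles and finitely generated projective strong constraint modules form equivalent categories.
A constraint dual basis is obtained from a single identity: data on the constraint submanifold is extended arbitrarily, and the resulting error supplies the missing basis elements.
The same construction gives fullness of the section functor.
The proof needs no reduced vector bundle and no tubular neighbourhood.
As an application we find the form the theorem takes for non-simple distributions.
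\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

Coisotropic reduction of a Poisson manifold $M$ proceeds in two steps.
One restricts to a closed coisotropic submanifold $C$ and then divides by its characteristic distribution $D$.
When the leaf space $M_\red = C/D$ is smooth, its functions are
\begin{equation}
	\Cinfty(M_\red) \simeq
	\frac{\{ f \in \Cinfty(M) \mid f|_C \text{ is constant along } D \}}
	{\{ f \in \Cinfty(M) \mid f|_C = 0 \}}.
\end{equation}
This formula involves only the triple $\Mfd = (M,C,D)$, which is called a constraint manifold.
To reduce a vector bundle $E_\Tot \to M$ in the same two steps, one specifies subbundles $E_0 \subseteq E_\Nor \subseteq E_\Tot|_C$ and a partial connection that identifies the fibres of $E_\Nor/E_0$ along each leaf.
These data form a constraint vector bundle.

Ordinary vector bundles correspond to finitely generated projective modules by the Serre-Swan theorem \cite{Swa62,Nes20}.
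The algebras adapted to reduction were introduced in \cite{DEW19}, and Dippell, Menke and Waldmann \cite{DMW22} proved a Serre-Swan theorem for them, with different classes of modules and bundles from those considered here.
The version for strong constraint modules appears in Dippell's thesis \cite{Dip23} and is the main theorem of Dippell and Kern \cite{DK23}.
We prove it as stated in \cite{DK23}, see Theorem~\ref{thm:SerreSwan}.

The central point is to find a dual basis of sections that respects the constraint structure.
In \cite{DK23} one first forms the reduced vector bundle, using a quotient construction of Higgins and Mackenzie \cite{HM90}.
One then splits $E_\Tot|_C$ into three summands and chooses a dual basis for each.
These are pulled back to a tubular neighbourhood and glued to a fourth dual basis on $M \setminus C$.
The comparison of morphisms rests on the classical theorem and on a separate extension result for sections.
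For essential surjectivity the reader is referred to \cite{Dip23}.

Our simplification comes from not trying to preserve any dual basis relation when passing from $C$ to $M$.
We take a parallel dual basis of $E_\Nor/E_0$ and extend its members in any way to sections $e_j$ of $E_\Tot$ and $e^j$ of $E_\Tot^*$.
The error $R = \id - \sum_j e_j e^j$ maps $E_\Nor$ into $E_0$.
If $\Pi$ is any endomorphism of $E_\Tot$ that projects onto $E_0$ over $C$, then
\begin{equation}
	\label{eq:Idea}
	\id = \Pi R + \sum_j e_j e^j + (\id - \Pi) R .
\end{equation}
Over $C$ the first term takes values in $E_0$, and the last term vanishes on $E_\Nor$.
Nothing more is required of the two outer parts of a constraint dual basis, so it suffices to expand these two terms in an ordinary dual basis of $E_\Tot$.
This replaces the three adapted dual bases, the tubular neighbourhood and the gluing, and it also provides the sections needed for fullness.

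The other ingredients are not new.
Building a dual basis from finitely many frames and a partition of unity, and recovering a bundle as the image of an idempotent matrix, are the two halves of the classical proof \cite{Swa62,Nes20}.
The passage from modules to bundles was first adapted to the constraint setting in \cite{DMW22,Dip23}.
Lifting first and correcting afterwards is a familiar device for projective modules, comparable to Milnor's patching \cite[\S 2]{Mil71}.
We use no result from these sources.

The paper is arranged as follows.
Section~\ref{sec:Algebra} recalls projective strong constraint modules.
Section~\ref{sec:Geometry} recalls constraint vector bundles, constructs the dual basis and proves the theorem.
In Section~\ref{sec:Application} we apply the argument to non-simple distributions.
Appendix~\ref{sec:Frames} proves the one known fact about partial connections that we need.

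\paragraph{Remark on notation and convention}
Our definitions are those of \cite{DK23}.
In particular, all constraint objects are embedded, and $M$ and $C$ are connected.
Manifolds are Hausdorff and second countable, and bundles, sections and bundle maps are real and smooth.
For a section $e$ of a bundle and a section $\alpha$ of its dual, $e\alpha$ is the endomorphism $v \mapsto e\,\alpha(v)$.
Besides partitions of unity and the smooth dependence of solutions of linear differential equations on parameters, we use the following textbook facts.
For the first three see \cite[Chapter~10]{Lee13}, and for the last one \cite[Chapter~I, \S 1]{GHV72}.
\begin{enumerate}[label=(S\arabic*)]
	\item \label{S:Tensor}
	A map between the section spaces of two vector bundles over the same base, linear over the smooth functions, is induced by a unique bundle map over the identity.
	\item \label{S:Extend}
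	A section of a vector bundle, given along a closed embedded submanifold, extends to a global section.
	\item \label{S:Split}
	Every subbundle has a complement.
	The image of an idempotent bundle endomorphism is a subbundle, since its rank equals its trace and is therefore locally constant.
	\item \label{S:Cover}
	Every open cover of a manifold has a refinement which is the union of finitely many families, each consisting of pairwise disjoint open sets.
\end{enumerate}

\section{Algebraic Preliminaries}
\label{sec:Algebra}

We collect the algebraic notions that enter the theorem.
Only commutative algebras will occur.

\subsection{Constraint Algebras and their Modules}

\begin{definition}[Strong constraint algebras and modules]\leavevmode
	\begin{enumerate}
		\item A commutative \emph{strong constraint algebra} $\Alg = (\Alg_\Tot, \Alg_\Nor, \Alg_0)$ consists of a commutative unital $\Reals$-algebra $\Alg_\Tot$, a unital subalgebra $\Alg_\Nor$, and an ideal $\Alg_0$ of $\Alg_\Tot$ contained in $\Alg_\Nor$.
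		\item A \emph{strong constraint $\Alg$-module} $\Mod = (\Mod_\Tot, \Mod_\Nor, \Mod_0)$ consists of an $\Alg_\Tot$-module $\Mod_\Tot$, an $\Alg_\Nor$-submodule $\Mod_\Nor$ and an $\Alg_\Tot$-submodule $\Mod_0$ with $\Mod_\Tot \cdot \Alg_0 \subseteq \Mod_0 \subseteq \Mod_\Nor$.
		\item A \emph{morphism} $\Mod \to \Mod'$ is an $\Alg_\Tot$-linear map $\Mod_\Tot \to \Mod'_\Tot$ sending $\Mod_\Nor$ into $\Mod'_\Nor$ and $\Mod_0$ into $\Mod'_0$.
	\end{enumerate}
\end{definition}

\subsection{Projective Modules}

In \cite{DK23} dual bases are indexed by nested sets $I_0 \subseteq I_\Nor \subseteq I_\Tot$.
We write $I = I_\Tot$ and list the same conditions according to the three blocks $I_0$, $I_1 = I_\Nor \setminus I_0$ and $I_2 = I_\Tot \setminus I_\Nor$.

\begin{definition}[Projective modules]
	\label{def:Projective}
	A strong constraint $\Alg$-module $\Mod$ is \emph{finitely generated projective} if it has a \emph{constraint dual basis}.
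	This means a finite set $I = I_0 \sqcup I_1 \sqcup I_2$, elements $e_i \in \Mod_\Tot$ and $\Alg_\Tot$-linear maps $e^i \colon \Mod_\Tot \to \Alg_\Tot$ for $i \in I$, such that
	\begin{equation}
		\label{eq:DualBasis}
		s = \sum_{i \in I} e_i\, e^i(s) \qquad \text{for all } s \in \Mod_\Tot,
	\end{equation}
	and such that
	\begin{enumerate}
		\item for $i \in I_0$ we have $e_i \in \Mod_0$,
		\item for $i \in I_1$ we have $e_i \in \Mod_\Nor$, $e^i(\Mod_\Nor) \subseteq \Alg_\Nor$ and $e^i(\Mod_0) \subseteq \Alg_0$,
		\item for $i \in I_2$ we have $e^i(\Mod_\Nor) \subseteq \Alg_0$.
	\end{enumerate}
	These modules and their morphisms form the category $\ConProj(\Alg)$.
\end{definition}

There is no condition on $e^i$ for $i \in I_0$, and none on $e_i$ for $i \in I_2$.
This freedom is what makes \eqref{eq:Idea} work.
The components $\Mod_\Nor$ and $\Mod_0$ can be read off from the coordinates $e^i$:

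\begin{lemma}[Coordinates]
	\label{lem:Coordinates}
	Let $(e_i,e^i)_{i \in I}$ be a constraint dual basis of $\Mod$ and let $s \in \Mod_\Tot$.
	\begin{enumerate}
		\item We have $s \in \Mod_\Nor$ if and only if $e^i(s) \in \Alg_\Nor$ for $i \in I_1$ and $e^i(s) \in \Alg_0$ for $i \in I_2$.
		\item We have $s \in \Mod_0$ if and only if $e^i(s) \in \Alg_0$ for $i \in I_1 \cup I_2$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The conditions are necessary by definition.
	If they hold, the terms of \eqref{eq:DualBasis} indexed by $I_0$ and $I_2$ lie in $\Mod_0 \cdot \Alg_\Tot + \Mod_\Tot \cdot \Alg_0 \subseteq \Mod_0$.
	The terms indexed by $I_1$ lie in $\Mod_\Nor$ in the first case and in $\Mod_0$ in the second.
\end{proof}

\section{Constraint Geometry}
\label{sec:Geometry}

After recalling the geometric side of the theorem in Section~\ref{sec:Bundles}, we construct dual bases in Section~\ref{sec:DualBases} and deduce the equivalence in Section~\ref{sec:SerreSwan}.

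\subsection{Constraint Manifolds and Vector Bundles}
\label{sec:Bundles}

\begin{definition}[Constraint manifold]
	A \emph{constraint manifold} $\Mfd = (M,C,D)$ is a manifold $M$ with a closed embedded submanifold $C$ and a \emph{simple} distribution $D \subseteq TC$.
	That is, $D = \ker T\pi$ for a surjective submersion $\pi \colon C \to M_\red$ with connected fibres, which are the leaves of $D$.
\end{definition}

The functions on $\Mfd$ form the strong constraint algebra $\Alg = \ConCinfty(\Mfd)$ given by
\begin{equation}
	\begin{split}
		\Alg_\Tot &= \Cinfty(M), \\
		\Alg_\Nor &= \{ f \in \Cinfty(M) \mid X(f|_C) = 0 \text{ for all } X \in \Sec(D) \}, \\
		\Alg_0 &= \{ f \in \Cinfty(M) \mid f|_C = 0 \}.
	\end{split}
\end{equation}
From now on $X$ always ranges over $\Sec(D)$.
A \emph{$D$-connection} on a vector bundle $F \to C$ is a covariant derivative $\nabla_X$ defined for these $X$ only.
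It induces a $D$-connection on $F^*$, and a section $t$ of either bundle is \emph{parallel} if $\nabla_X t = 0$ for all $X$.
The connection is \emph{holonomy-free} if parallel transport along a path in a leaf depends only on the endpoints.

\begin{definition}[Constraint vector bundle]\leavevmode
	\label{def:Bundle}
	\begin{enumerate}
		\item A \emph{constraint vector bundle} $E = (E_\Tot, E_\Nor, E_0, \nabla)$ over $\Mfd$ is a vector bundle $E_\Tot \to M$ with subbundles $E_0 \subseteq E_\Nor \subseteq E_\Tot|_C$ over $C$ and a holonomy-free $D$-connection $\nabla$ on $\overline{E} = E_\Nor / E_0$.
		\item A \emph{morphism} $E \to E'$ is a bundle map $\Phi \colon E_\Tot \to E'_\Tot$ over $\id_M$ with $\Phi(E_\Nor) \subseteq E'_\Nor$ and $\Phi(E_0) \subseteq E'_0$, whose induced map $\overline{\Phi} \colon \overline{E} \to \overline{E'}$ satisfies
		\begin{equation}
			\label{eq:Intertwine}
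			\nabla'_X \circ \overline{\Phi} = \overline{\Phi} \circ \nabla_X .
		\end{equation}
		\item The resulting category is denoted by $\ConVect(\Mfd)$.
	\end{enumerate}
\end{definition}

In \cite{DK23} condition \eqref{eq:Intertwine} is written with the dual connections.
The two forms agree because
$\big(\nabla_X(\overline{\Phi}{}^*\alpha) - \overline{\Phi}{}^*\nabla'_X \alpha\big)(t)
= \alpha\big(\nabla'_X(\overline{\Phi}t) - \overline{\Phi}\nabla_X t\big)$
for all sections $t$ of $\overline{E}$ and $\alpha$ of the dual of $\overline{E'}$.

We write $\overline{v}$ for the class of $v \in E_\Nor$ in $\overline{E}$, and $\overline{s}$ for the class of $s|_C$ when $s|_C$ takes values in $E_\Nor$.
The \emph{constraint sections} of $E$ are
\begin{equation}
	\begin{split}
		\ConSec(E)_\Tot &= \Sec(E_\Tot), \\
		\ConSec(E)_\Nor &= \{ s \in \Sec(E_\Tot) \mid s|_C \in \Sec(E_\Nor) \text{ and } \overline{s} \text{ is parallel} \}, \\
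		\ConSec(E)_0 &= \{ s \in \Sec(E_\Tot) \mid s|_C \in \Sec(E_0) \}.
	\end{split}
\end{equation}
By the Leibniz rule they form a strong constraint $\Alg$-module.
By \eqref{eq:Intertwine} a morphism of constraint vector bundles induces a morphism of these modules, so $\ConSec$ is a functor.

\subsection{Dual Bases of Sections}
\label{sec:DualBases}

A \emph{dual basis} of a vector bundle $F$ is a finite family of sections $g_j$ of $F$ and $g^j$ of $F^*$ with $\sum_j g_j g^j = \id$.
We call it \emph{parallel} if all its members are parallel.

\begin{lemma}[Parallel dual basis]
	\label{lem:Parallel}
	Let $D$ be a simple distribution on a manifold $C$.
	Every vector bundle $F \to C$ with a holonomy-free $D$-connection has a parallel dual basis.
	In particular, taking $D = 0$, every vector bundle has a dual basis.
\end{lemma}

\begin{proof}
	Call an open set $V \subseteq M_\red$ good if $F$ has a parallel frame over $\pi^{-1}(V)$.
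	The good sets cover $M_\red$ by Lemma~\ref{lem:Frames}.
	Open subsets and disjoint unions of good sets are good, so by \ref{S:Cover} there is a finite cover by good sets $V_a$.
	Let $(f_{al})_l$ be a parallel frame over $\pi^{-1}(V_a)$.
	Its dual frame $(f^{al})_l$ is parallel too.
	Normalizing a partition of unity gives $\rho_a \in \Cinfty(M_\red)$ with support in $V_a$ and $\sum_a \rho_a^2 = 1$.
	The sections $(\rho_a \circ \pi) f_{al}$ and $(\rho_a \circ \pi) f^{al}$, extended by zero, form a dual basis.
	They are parallel since $X(\rho_a \circ \pi) = 0$.
\end{proof}

We now turn \eqref{eq:Idea} into a constraint dual basis.

\begin{lemma}[Constraint dual basis]
	\label{lem:Main}
	Let $E$ be a constraint vector bundle over $\Mfd$.
	\begin{enumerate}
		\item The strong constraint module $\ConSec(E)$ is finitely generated projective.
		\item The fibres of $E_0$ and of $E_\Nor$ are spanned by values of sections in $\ConSec(E)_0$ and in $\ConSec(E)_\Nor$, respectively.
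	\end{enumerate}
\end{lemma}

\begin{proof}
	Lemma~\ref{lem:Parallel} gives a parallel dual basis $(g_j,g^j)_{j \in J}$ of $\overline{E}$ and a dual basis $(u_k,u^k)_{k \in K}$ of $E_\Tot$.
	Choose the following over $C$ by \ref{S:Split}, and extend them arbitrarily to $M$ by \ref{S:Extend}:
	\begin{itemize}[itemsep=1pt]
		\item sections $e_j$ of $E_\Tot$ with $e_j|_C \in \Sec(E_\Nor)$ and $\overline{e_j} = g_j$,
		\item sections $e^j$ of $E_\Tot^*$ with $e^j(v) = g^j(\overline{v})$ for all $v \in E_\Nor$,
		\item an endomorphism $\Pi$ of $E_\Tot$ whose restriction to $C$ is a projection onto $E_0$.
	\end{itemize}
	Put $R = \id - \sum_j e_j e^j$.
	For $v \in E_\Nor$ the vector $Rv$ lies in $E_\Nor$ and has class $\overline{v} - \sum_j g_j g^j(\overline{v}) = 0$.
	Hence $R(E_\Nor) \subseteq E_0$, and $(\id - \Pi)R$ vanishes on $E_\Nor$.
	For every $s \in \Sec(E_\Tot)$ we have
	\begin{equation}
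		\label{eq:Main}
		s = \sum_{k \in K} (\Pi u_k)\, u^k(Rs)
		+ \sum_{j \in J} e_j\, e^j(s)
		+ \sum_{k \in K} u_k\, u^k\big((\id - \Pi)Rs\big),
	\end{equation}
	since the three sums are $\Pi Rs$, $s - Rs$ and $(\id - \Pi)Rs$.
	We take them as the blocks $I_0$, $I_1$ and $I_2$ of Definition~\ref{def:Projective}.

	In the first block, $\Pi u_k \in \ConSec(E)_0$.
	In the second, $e_j \in \ConSec(E)_\Nor$ because $g_j$ is parallel.
	For $s \in \ConSec(E)_\Nor$ the function $e^j(s)|_C = g^j(\overline{s})$ pairs two parallel sections and is thus annihilated by every $X$.
	For $s \in \ConSec(E)_0$ it is zero.
	In the third block, $u^k((\id - \Pi)Rs)$ vanishes on $C$ for $s \in \ConSec(E)_\Nor$.
	This proves the first part.

	For the second part, at each point of $C$ the $\Pi u_k$ span $E_0$, and the $e_j$ span $E_\Nor$ modulo $E_0$.
\end{proof}

\subsection{The Serre-Swan Theorem}
\label{sec:SerreSwan}

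\begin{theorem}[Constraint Serre-Swan]
	\label{thm:SerreSwan}
	For every constraint manifold $\Mfd = (M,C,D)$, taking constraint sections is an equivalence of categories
	\begin{equation}
		\ConSec \colon \ConVect(\Mfd) \longrightarrow \ConProj(\ConCinfty(\Mfd)).
	\end{equation}
\end{theorem}

\begin{proof}
	The functor takes values in $\ConProj(\ConCinfty(\Mfd))$ by the first part of Lemma~\ref{lem:Main}.

	\emph{Full faithfulness.}
	By \ref{S:Tensor}, a morphism $\ConSec(E) \to \ConSec(E')$ is induced by a unique bundle map $\Phi \colon E_\Tot \to E'_\Tot$.
	The second part of Lemma~\ref{lem:Main} gives $\Phi(E_0) \subseteq E'_0$ and $\Phi(E_\Nor) \subseteq E'_\Nor$.
	The operator $\nabla'_X \circ \overline{\Phi} - \overline{\Phi} \circ \nabla_X$ is $\Cinfty(C)$-linear, hence a bundle map.
	It annihilates $\overline{s}$ for each $s \in \ConSec(E)_\Nor$, since $\overline{s}$ and $\overline{\Phi s}$ are both parallel.
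	These sections span every fibre of $\overline{E}$, so the operator is zero.
	Thus $\Phi$ is a morphism of constraint vector bundles.

	\emph{Essential surjectivity.}
	Let $\Mod$ have a constraint dual basis $(e_i,e^i)_{i \in I}$.
	Define $c \colon \Mod_\Tot \to \Cinfty(M,\Reals^I)$ by $c(s) = (e^i(s))_{i \in I}$.
	By \eqref{eq:DualBasis} it has the left inverse $r(a) = \sum_i e_i a_i$.
	Hence $p = c \circ r$ is an idempotent matrix of functions, and $c$ maps $\Mod_\Tot$ isomorphically onto the sections of the subbundle $E_\Tot = \im p$ of $M \times \Reals^I$.

	Write vectors as $v = (v_0,v_1,v_2)$ according to $I = I_0 \sqcup I_1 \sqcup I_2$.
	The $i$-th column of $p$ is $c(e_i)$, so Lemma~\ref{lem:Coordinates} shows that
	\begin{equation}
		p|_C = \begin{pmatrix} * & * & * \\ 0 & q & * \\ 0 & 0 & * \end{pmatrix}
		\qquad\text{with}\qquad Xq = 0 \text{ for all } X.
	\end{equation}
	In particular $q^2 = q$.
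	Set
	\begin{equation}
		E_\Nor = \{ v \in E_\Tot|_C \mid v_2 = 0 \}
		\qquad\text{and}\qquad
		E_0 = \{ v \in E_\Nor \mid v_1 = 0 \}.
	\end{equation}
	These are the images of the idempotent $p|_C$ on its invariant subbundles $\{v_2 = 0\}$ and $\{v_1 = v_2 = 0\}$, so they are subbundles by \ref{S:Split}.
	The map $v \mapsto v_1$ sends $E_\Nor$ onto $\im q$ with kernel $E_0$, and so identifies $\overline{E}$ with $\im q \subseteq C \times \Reals^{I_1}$.

	For a section $t$ of $\im q$ let $\nabla_X t = Xt$ be the componentwise derivative.
	It is again a section of $\im q$, because $q(Xt) = X(qt) = Xt$.
	On each leaf $\im q$ is a constant subspace of $\Reals^{I_1}$, and parallel transport along any path in the leaf is the identity of this subspace.
	So $\nabla$ is holonomy-free, and $E = (E_\Tot,E_\Nor,E_0,\nabla)$ is a constraint vector bundle.

	A section $a = c(s)$ of $E_\Tot$ lies in $\ConSec(E)_\Nor$ exactly when $a_2|_C = 0$ and $X(a_1|_C) = 0$ for all $X$.
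	It lies in $\ConSec(E)_0$ exactly when $a_1|_C = 0$ and $a_2|_C = 0$.
	By Lemma~\ref{lem:Coordinates} these conditions are equivalent to $s \in \Mod_\Nor$ and to $s \in \Mod_0$, respectively.
	Therefore $c$ is an isomorphism $\Mod \simeq \ConSec(E)$ of strong constraint modules.
\end{proof}

\section{Application to Non-Simple Distributions}
\label{sec:Application}

The definitions of Section~\ref{sec:Bundles} make sense for any involutive subbundle $D \subseteq TC$.
It was observed in \cite{DMW22}, for the categories used there, that the passage from modules to bundles does not need $D$ to be simple, and it was asked when the equivalence survives.
For strong constraint modules our proof reduces this question to the conclusion of Lemma~\ref{lem:Parallel}.

\begin{corollary}[Non-simple distributions]
	\label{cor:NonSimple}
	Let $C \subseteq M$ be a closed embedded submanifold and $D \subseteq TC$ an involutive subbundle.
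	Then $\ConSec$ is an equivalence from the full subcategory of those constraint vector bundles $E$ for which $\overline{E}$ has a parallel dual basis to $\ConProj(\ConCinfty(M,C,D))$.
\end{corollary}

\begin{proof}
	In Lemma~\ref{lem:Main} and Theorem~\ref{thm:SerreSwan}, simplicity of $D$ was used only to obtain a parallel dual basis of $\overline{E}$.
	The bundle built from a module has one: the columns of $q$, together with the coordinate functionals of $\Reals^{I_1}$ restricted to $\im q$.
\end{proof}

The restriction to a subcategory cannot be omitted.

\begin{example}[Irrational flow]
	Let $M = C$ be the two-torus and let $D$ be spanned by a constant vector field $X$ of irrational slope.
	On the trivial line bundle $L$ put $\nabla_X t = Xt + t$.
	This connection is holonomy-free because the leaves are lines.
	A parallel section is a multiple of $\exp(-\tau)$ along each flow line, where $\tau \in \Reals$ is the flow parameter.
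	Being bounded, it vanishes.
	So the non-isomorphic constraint vector bundles $(L,L,0,\nabla)$ and $(L,0,0,0)$ have the same module of sections $(\Cinfty(M),0,0)$.
\end{example}

\appendix

\section{Parallel Frames}
\label{sec:Frames}

The following fact underlies the usual descent of vector bundles along a submersion, cf.\ \cite[Lemma~4.1]{HM90} and \cite[Lemma~5.1]{BCMZ23}.
We prove it directly.

\begin{lemma}[Parallel frames]
	\label{lem:Frames}
	Let $\pi \colon C \to M_\red$ be a surjective submersion with connected fibres, let $D = \ker T\pi$, and let $F \to C$ carry a holonomy-free $D$-connection.
	Every point of $M_\red$ has an open neighbourhood $V$ such that $F$ has a parallel frame over $\pi^{-1}(V)$.
\end{lemma}

\begin{proof}
	Choose $V$ so small that $\pi$ has a section $\sigma \colon V \to C$ and $F$ has a frame along $\sigma$.
	Transport this frame within the leaves.
	Since the connection is holonomy-free, we obtain a basis $f(x)$ of $F_x$ for every $x \in \pi^{-1}(V)$, and $f$ is parallel along every leafwise path.
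	It remains to show that $f$ is smooth.

	Cover $\pi^{-1}(V)$ by submersion charts $Q \times W$ over which $F$ is trivial, where $Q$ is an open ball, $W \subseteq V$ is open and $\pi(y,b) = b$.
	Suppose that $b \mapsto f(\eta(b),b)$ is smooth for some smooth map $\eta \colon W' \to Q$ on an open set $W' \subseteq W$.
	The basis $f(y,b)$ arises from $f(\eta(b),b)$ by transport along a straight segment.
	This means solving a linear differential equation whose coefficients and initial value depend smoothly on $(y,b)$.
	Hence $f$ is smooth on $Q \times W'$.

	Let $U$ be the open set of points near which $f$ is smooth.
	Writing $\sigma$ locally as $b \mapsto (\eta(b),b)$ shows that $\sigma(V) \subseteq U$.
	Taking $\eta$ constant shows that $U$ contains every slice $Q \times \{b\}$ that it meets.
	So $U$ meets each leaf over $V$ in a non-empty, open and closed subset.
	The leaves are connected, and therefore $U = \pi^{-1}(V)$.
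\end{proof}

{\footnotesize
\begin{thebibliography}{BCMZ23}

\bibitem[BCMZ23]{BCMZ23}
Bursztyn, H., Cattaneo, A.~S., Mehta, R.~A., Zambon, M.:
\emph{Graded geometry and generalized reduction}.
arXiv:2306.01508 (2023).

\bibitem[DEW19]{DEW19}
Dippell, M., Esposito, C., Waldmann, S.:
\emph{Coisotropic triples, reduction and classical limit}.
Doc. Math. \textbf{24} (2019), 1811--1853.

\bibitem[Dip23]{Dip23}
Dippell, M.:
\emph{Constraint Reduction in Algebra, Geometry and Deformation Theory}.
PhD thesis, Universit\"at W\"urzburg (2023). arXiv:2310.05613.

\bibitem[DK23]{DK23}
Dippell, M., Kern, D.:
\emph{Constraint Vector Bundles and Reduction of Lie (Bi-)Algebroids}.
arXiv:2312.08263 (2023).

\bibitem[DMW22]{DMW22}
Dippell, M., Menke, F., Waldmann, S.:
\emph{A Serre-Swan theorem for coisotropic algebras}.
Pacific J. Math. \textbf{316} (2022), 277--306. arXiv:2012.12576.

\bibitem[GHV72]{GHV72}
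Greub, W., Halperin, S., Vanstone, R.:
\emph{Connections, Curvature, and Cohomology}, Vol.~I.
Academic Press, 1972.

\bibitem[HM90]{HM90}
Higgins, P.~J., Mackenzie, K.:
\emph{Algebraic constructions in the category of Lie algebroids}.
J. Algebra \textbf{129} (1990), 194--230.

\bibitem[Lee13]{Lee13}
Lee, J.~M.:
\emph{Introduction to Smooth Manifolds}, 2nd ed.
Springer, 2013.

\bibitem[Mil71]{Mil71}
Milnor, J.:
\emph{Introduction to Algebraic K-Theory}.
Princeton University Press, 1971.

\bibitem[Nes20]{Nes20}
Nestruev, J.:
\emph{Smooth Manifolds and Observables}, 2nd ed.
Springer, 2020.

\bibitem[Swa62]{Swa62}
Swan, R.~G.:
\emph{Vector bundles and projective modules}.
Trans. Amer. Math. Soc. \textbf{105} (1962), 264--277.

\end{thebibliography}
}

\end{document}
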